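\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fP}{\mathfrak P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
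\newcommand{\tG}{\widetilde G}
\newcommand{\DD}{D\mspace{-1.5mu}D}

\begin{document}

\title[The integral class of the FMS anomaly]{The integral class of the\\ Faddeev--Mickelsson--Shatashvili anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hekmati, Murray, Stevenson and Vozzo identified the Faddeev--Mickelsson--Shatashvili gerbe with the lifting gerbe of an abelian extension of the gauge group. We evaluate their common Dixmier--Douady class, torsion included. For the full gauge group we find its order for every closed spin three-manifold, compact connected structure group, bundle and representation, and so decide when the extension splits. The order is $1$, $2$ or $\infty$, whereas for based gauge groups every finite order occurs. For unitary and symplectic groups we also obtain a sharp cancellation theorem in all odd dimensions.
\end{abstract}

\maketitle
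\tableofcontents

\section{Introduction}

When chiral fermions are quantised in a background gauge field, gauge transformations need not act on the resulting Fock spaces. This is the Faddeev--Mickelsson--Shatashvili (FMS) anomaly \cite{FS,Mic}. Its data are a closed spin manifold $X$ of odd dimension, a principal bundle $P\to X$ with compact connected structure group $G$, and a representation $\rho$ of $G$. What does act on the Fock bundle over the space $\cA$ of connections is an extension
\begin{equation}\label{eq:ext}
1\to\Map(\cA,U(1))\to\widehat\cG\to\cG\to1
\end{equation}
of the gauge group. Gauge invariance survives quantisation when \eqref{eq:ext} splits.

Carey and Murray \cite{CM} encoded the anomaly in a bundle gerbe on $\cA/\cG$ made from the spectrum of the Dirac operator. The main theorem of Hekmati, Murray, Stevenson and Vozzo \cite[Theorem 4.1]{HMSV} is that, for $\cG$ acting freely, this gerbe is stably isomorphic to the $U(1)$-gerbe obtained from the lifting gerbe of \eqref{eq:ext}. Thus a single class $\DD(\rho)\in H^3(B\cG,\ZZ)$ governs both problems. Descriptions by quotient stacks and by smooth $2$-groups are given in \cite{Tah} and \cite{BMS}.

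These results leave open what the class is. Its real image was computed in \cite{CMM97}, and is the curvature class of Lott's index gerbe \cite{Lott}. Torsion examples on spheres were studied in \cite[\S6]{CMM00}. Carey and Wang \cite{CW} showed that the integral class is determined by the families index in $K^1$, and that is our starting point. The aim of this paper is to turn the equality of classes in \cite{HMSV} into a formula for them, without assuming that the action is free.

Let $X$ have dimension three. Write $C$ for the sum of the cubes of the weights of $\rho$, and $I_i$ for its Dynkin indices on the simple factors of $G$. Theorem \ref{thm:main} says exactly when $\DD(\rho)$ is torsion, and shows that for the full gauge group it is then
\begin{equation}\label{eq:main}
\DD(\rho)=\sum_{I_i\text{ odd}}\omega_i+\int_X\theta(\rho).
\end{equation}
Here $\omega_i$ is the Hamiltonian form of Witten's anomaly \cite{Wit}. The class $\theta(\rho)\in H^6(BG,\ZZ)$ is a sum of products of classes of degree three, whose coefficients $\varepsilon_{jk}(\rho)$ are the sums over weights in \eqref{eq:eps}. Both terms are killed by $2$, and Proposition \ref{prop:finite} completes the determination of the order. In particular:
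\begin{itemize}
\item If $G$ is simple or simply connected then, on any given $X$ and $P$, the extension splits if and only if $C=0$ and all $I_i$ are even.
\item That criterion is false in general. It fails on $\RR P^3$ for a quotient of $SU(2)^3$, where the answer depends on $P$.
\item For arbitrary $G$, the extension splits for all $X$ and $P$ if and only if $C=0$ and all $I_i$ and $\varepsilon_{jk}(\rho)$ are even.
\end{itemize}
The same results hold for the based gauge group, except when $X$ is a rational homology sphere and $\rho$ has a mixed abelian--nonabelian anomaly. There we find the order if $\pi_1(G)$ is torsion free, and every positive integer occurs. In higher dimensions we treat products of unitary, special unitary and symplectic groups. If the real class vanishes for all $X$ and $P$ in dimension $d$, then the integral class vanishes for $d\equiv1\pmod4$ and has order at most two for $d\equiv3\pmod 4$.

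Global anomalies have been studied more extensively in the Euclidean picture, where one evaluates eta invariants on bordism groups \cite{GM}. The interplay of Witten's anomaly with mixed anomalies for $U(2)$ is due to Davighi and Lohitsiri \cite{DL}. Anomalies that pair a degree two class with a Bockstein appear in \cite{WWW,BCD}, and the monopole argument of \cite{BCD} suggested our Example \ref{ex:tri}. Yuan \cite[Proposition 11.1, Example 11.4]{Yuan} points out that further Euclidean conditions may be needed when the torsion of $\pi_1(G)$ is not cyclic. So we do not claim the existence of anomalies beyond Witten's as new. Our contribution is the integral Hamiltonian class on each fixed $X$ and $P$, with its coefficients computed for all $G$ and $\rho$.

Section \ref{sec:gerbe} extends the theorem of \cite{HMSV} to the full gauge group and recalls the link with the index. Section \ref{sec:skel} puts a representation into a normal form on a skeleton of $BG$. Section \ref{sec:test} builds families which detect the terms of the normal form, and Section \ref{sec:main} proves the main theorem. Higher dimensions and the remaining questions occupy Section \ref{sec:high}.

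\section{The FMS bundle gerbe and the families index}\label{sec:gerbe}

Throughout, $X$ is closed, connected, Riemannian and spin, of dimension $d=2m-3$. Cohomology is integral unless coefficients are shown. We write $\beta$ for Bockstein maps into integral cohomology and $\int_X$ for the slant product with $[X]$.

\subsection{The full gauge group}

Let $\cG$ be either the \emph{full} group of gauge transformations of $P$, or the \emph{based} group of those fixing the fibre over a point $x_0$. Let $\cA_0$ consist of the pairs $(A,s)$ with $s\in\RR$ outside the spectrum of the Dirac operator $D_A$. For $s\le t$ the fibre $\cF_{(A,s,t)}$ of the FMS gerbe is the determinant of the spectral subspace of $D_A$ for the interval $(s,t)$. There is a hermitian line bundle $\Det\to\cA_0$ trivialising it, so that $\cF_{(A,s,t)}\simeq\Det_{(A,s)}^*\otimes\Det_{(A,t)}$. Since $\cF$ is gauge invariant, the line
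\[
\cC_{(A,g)}=\Det_{(A,s)}\otimes\Det^*_{(A^g,s)}
\]
does not depend on $s$. These lines have a product $\cC_{(A,g)}\otimes\cC_{(A^g,g')}\to\cC_{(A,gg')}$. An element of $\widehat\cG$ above $g$ amounts to a unit section of $\cC$ over $\cA\times\{g\}$. We say that \eqref{eq:ext} \emph{splits} if $\cC\to\cA\times\cG$ has a smooth multiplicative unit section. In the based case $\cC$ is the gerbe $\ev_*(\cL)$ of \cite{HMSV}.

Choose a compact $4$-connected manifold $E$ with a free action of $G$, such as a Stiefel manifold. Evaluation at a point above $x_0$ lets $\cG$ act on $E$, and it acts freely on $\cA\times E$. The quotient $M$ has $H^3(M)=H^3(B\cG)$, and both $\cF$ and $\cC$ define bundle gerbes on $M$.

\begin{proposition}\label{prop:split}
These two gerbes are stably isomorphic. Their Dixmier--Douady class $\DD(\rho)\in H^3(B\cG)$ vanishes if and only if \eqref{eq:ext} splits.
\end{proposition}

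\begin{proof}
The first assertion is proved as in \cite{HMSV}. Pull both gerbes back to the object space $\cA_0\times E$ and use
\[
\cC_{(A,g)}\otimes\bigl(\Det^*_{(A,s)}\otimes\Det_{(A^g,t)}\bigr)\simeq\cF_{(A,s,t)}.
\]
A splitting trivialises $\cC$. Conversely suppose that $\DD(\rho)=0$. Line bundles on $\cA\times E$ are trivial, so there are unit vectors $\sigma(A,e,g)\in\cC_{(A,g)}$ with $\sigma(A,e,gg')=\sigma(A,e,g)\sigma(A^g,eg,g')$. As $E$ is simply connected there is a unique smooth real function $f$, zero when $e=e'$, such that
\[
\sigma(A,e,g)=\sigma(A,e',g)\exp\bigl(2\pi if(A,e,e',g)\bigr).
\]
Uniqueness gives
\begin{align*}
f(A,e,e'',g)&=f(A,e,e',g)+f(A,e',e'',g),\\
f(A,e,e',gg')&=f(A,e,e',g)+f(A^g,eg,e'g,g').
\end{align*}
Let $de'$ be a $G$-invariant smooth probability measure on $E$. The section
\[
\sigma(A,e,g)\exp\Bigl(-2\pi i\int_Ef(A,e,e',g)\,de'\Bigr)
\]
is independent of $e$ by the first identity, and multiplicative by the second.
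\end{proof}

\subsection{Families}

The space $B\cG$ is the component of $P$ in the space of free, respectively based, maps $X\to BG$ \cite{AB}. It is nilpotent and of finite type. By a \emph{family} we mean a $G$-bundle on $X\times Y$ restricting to $P$ on the slices, where $Y$ is a finite connected complex of dimension at most three. It is \emph{based} if it is trivialised on $\{x_0\}\times Y$. A class in $H^3(B\cG)$ vanishes if and only if it vanishes on all families, respectively on all based families. We use the same symbol for a characteristic class and for its value on a family, or on $X\times B\cG$.

For $z\in K(X\times Y)$ let $\ind z\in K^{-d}(Y)=[Y,U]$ be the push-forward defined by the spin structure. It is the analytic index of the associated self-adjoint Dirac operators \cite{APS}. By \cite{CW}, the class of their spectral gerbe is
\[
\DD(z)=(\ind z)^*u_3,
\]
where $u_3$ generates $H^3(U)=\ZZ$. As $u_3$ is primitive, $\DD$ is additive, and from now on $\rho$ may be a virtual representation. The overall sign of $\DD$ plays no role, and we fix it by part (a) below.

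For a complex $W$ of dimension at most $2m+1$, let $\iota\colon H^{2m}(W)\to K(W)$ be the edge map of the Atiyah--Hirzebruch spectral sequence. Its image consists of the classes vanishing on the $(2m-1)$-skeleton, and $\ch\iota(h)=h$ rationally.

\begin{lemma}\label{lem:index}
For $z\in K(X\times Y)$ and $h\in H^{2m}(X\times Y)$ the following hold.
\begin{enumerate}
\item[(a)] The real image of $\DD(z)$ is the degree three part of $\int_X\widehat A(X)\ch z$.
\item[(b)] $\DD(\iota(h))=\int_Xh$.
\item[(c)] $\DD(\bar z)=(-1)^m\DD(z)$.
\item[(d)] If $d=3$ and $z$ is the complexification of a real class, then $\DD(z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the cohomological index formula. For (b), $\iota(h)$ is the external product of the point class of $X$, which pushes forward to $1$, with the class supported on the $3$-cells of $Y$ given by $\int_Xh$. Now use that $u_3$ is $1$ on a generator of $\pi_3(U)$. The push-forward comes from $KO$-theory, so it commutes with conjugation and complexification. Conjugation acts on $\pi_3(\Omega^dBU)=\pi_{2m}(BU)$ by $(-1)^m$, which gives (c). Finally $\Omega^3BO$ is connected, with $\pi_1=\ZZ$ and $\pi_2=\pi_3=\pi_4=0$. Hence $H^3(\Omega^3BO)=0$, which gives (d).
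\end{proof}

\section{Representations on the seven-skeleton of $BG$}\label{sec:skel}

Until Section \ref{sec:high} we take $d=3$.

\subsection{Invariants of a representation}

Let $G'$ be the commutator subgroup of $G$, let $\tG=G_1\times\dots\times G_r$ be its universal cover with each $G_i$ simple, and put $Z=G/G'$. The Lie algebra of a maximal torus $T\subset G$ splits into semisimple and central parts, $\ft=\ft'\oplus\fz$. We normalise $\exp\colon\ft\to T$ to have kernel the cocharacter lattice $\Lambda$. Put $\Lambda'=\Lambda\cap\ft'$ and let $\Lambda_0$ be the coroot lattice. Then $\pi=\pi_1(G)=\Lambda/\Lambda_0$, and its torsion subgroup $\pi'=\Lambda'/\Lambda_0$ is the kernel of $\tG\to G'$. The characters of $G$ are the homomorphisms $\Lambda/\Lambda'\to\ZZ$.

A $G$-bundle has a primary characteristic class $w\in H^2(\,\cdot\,,\pi)$, and we put $p=w(P)$. Identify $H^*(BG,\QQ)$ with the rational Weyl invariant polynomials on $\ft$. Let $\alpha_i$ be a long root of $G_i$. Let $q_i$ be the invariant quadratic form which factors through the $i$th simple summand and has $q_i(\alpha_i^\vee)=1$. It is integral on $\Lambda_0$.

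We use the following standard facts \cite{Mim}. We have $\pi_3(BG)=0$, and $q=(q_1,\dots,q_r)$ identifies $\pi_4(BG)$ with $\ZZ^r$. Both $\pi_4(BG)$ and the finite group $\pi_5(BG)$ are generated by the images of the corresponding groups of $BSU(2)$ under the long root homomorphisms.

Summing over the weights $\mu$ of $\rho$ with multiplicity, define
\begin{gather*}
C(\xi,\xi',\xi'')=\sum\mu(\xi)\mu(\xi')\mu(\xi''),\\
I_i=\tfrac12\sum\mu(\alpha_i^\vee)^2,\qquad
\kappa_i(\xi)=\tfrac12C(\alpha_i^\vee,\alpha_i^\vee,\xi).
\end{gather*}
For a root $\alpha$ of $G_i$, invariance under its reflection gives
\begin{equation}\label{eq:refl}
\sum\mu(\lambda)\mu(\alpha^\vee)=I_i\,q_i(\alpha^\vee)\,\alpha(\lambda).
\end{equation}
We shall need four conditions. In the last we identify $\pi\otimes\RR$ with $\fz$.
\begin{enumerate}
\item[(A1)] The restriction of $C$ to $\ft'$ is zero.
\item[(A2)] $\kappa_i=0$ for all $i$.
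\item[(A3)] $\int_XC(a,a',a'')=0$ for all $a,a',a''\in H^1(X,\fz)$.
\item[(A4)] $\int_XC(p,a,\xi)=0$ for all $a\in H^1(X,\fz)$ and $\xi\in\fz$.
\end{enumerate}
Under (A1) each $\kappa_i$ vanishes on $\ft'$, and Weyl invariance gives
\begin{equation}\label{eq:ch3}
\ch_3(\rho)(\xi)=\sum_i\kappa_i(\xi)q_i(\xi)+\tfrac16C(\xi_\fz,\xi_\fz,\xi_\fz).
\end{equation}
So (A1) and (A2) together say that $C$ vanishes as soon as one argument lies in $\ft'$.

\subsection{A normal form}

\begin{lemma}\label{lem:BG}
\begin{enumerate}
\item[(a)] Restriction from $BG$ to $BT$ is injective on $H^4$ with any coefficients.
\item[(b)] We have $H^3(BG)=\Hom(\pi',\QQ/\ZZ)$, and the torsion subgroup of $H^6(BG)$ is generated by products of classes in $H^3(BG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whitehead's exact sequence \cite{Whi} reads
\[
\pi_4(BG)\to H_4(BG)\to\Gamma(\pi)\to\pi_3(BG)\to H_3(BG)\to0.
\]
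Hence $H_3(BG)=0$, which also gives the formula for $H^3$. The group $H_4(BT)=\Gamma(\Lambda)$ maps onto $\Gamma(\pi)$. Its image in $H_4(BG)$ contains that of $\pi_4(BG)$, because $H_4(BU(1))\to H_4(BSU(2))$ is onto. So $H_4(BT)\to H_4(BG)$ is onto and (a) follows.

Let $W$ be the homotopy pullback of $BG\to K(\pi,2)\leftarrow K(\Lambda,2)$. There are fibrations
\[
B\tG\to W\to K(\Lambda,2),\qquad W\to BG\to K(\Lambda_0,3).
\]
As $B\tG$ is $3$-connected, $\pi_5(B\tG)$ maps onto $H_5(B\tG)$. The generators come from $BSU(2)$, so $H_5(B\tG)=0$. By the first fibration, in degrees at most five the homology of $W$ is free and concentrated in even degrees. Thus the same is true of its cohomology in degrees at most six. In the Serre spectral sequence of the second fibration the only terms of total degree six are therefore $H^6(W)$ and $H^6(K(\Lambda_0,3))$; here we use $H^4(K(\Lambda_0,3))=0$. So every torsion class in $H^6(BG)$ comes from $H^6(K(\Lambda_0,3))$, a group generated by products of classes of degree three.
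\end{proof}

Let $BG^{(7)}$ be a finite seven-skeleton of $BG$. The kernel of $\iota\colon H^6(BG)\to K(BG^{(7)})$ is the image of the differential $d_3=\beta Sq^2$ on $H^3(BG)$. It consists of the squares $y^2$ with $y\in H^3(BG)$, and these are killed by $2$.

\begin{proposition}\label{prop:normal}
Suppose that \textup{(A1)} holds and all $I_i$ are even. Suppose also that \textup{(A2)} holds or that $\pi$ is torsion free. Then in $K(BG^{(7)})$
\[
\rho=\tau+F_\CC+\iota(h),
\]
where $\tau$ is a virtual representation of $Z$, $F$ is a real virtual bundle and $h\in H^6(BG)$. If \textup{(A2)} holds we may take $h$ to be torsion, with $2\iota(h)=0$.
\end{proposition}

\begin{proof}
Consider the symmetric form $\langle\lambda,\lambda'\rangle=\sum\mu(\lambda)\mu(\lambda')\bmod2$ on $\Lambda$. It vanishes for $\lambda'\in\Lambda'$. Under (A2) this holds because it is congruent to $C(\lambda,\lambda,\lambda')$. If $\pi$ is torsion free it holds by \eqref{eq:refl}, since then $\Lambda'=\Lambda_0$. Every symmetric form modulo $2$ on the free group $\Lambda/\Lambda'$ is a sum of forms $\chi\otimes\chi$. So by subtracting one-dimensional representations from $\rho$ we can make the form zero. Then $c_1=\sum\mu$ is even on $\Lambda$, and hence is twice a character. Subtract two copies of that character and a trivial representation.

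We now have $x=\rho-\tau$ of rank zero with $c_1(x)=0$, and the integral quadratic form $-c_2(x)=\ch_2(x)$ has even polarisation. Its reduction modulo $2$ is therefore a homomorphism $\ell\colon\Lambda\to\ZZ/2$. On a coroot $\alpha^\vee$ of $G_i$ it takes the value $I_iq_i(\alpha^\vee)=0$. Thus $\ell\in\Hom(\pi,\ZZ/2)=H^2(BG,\ZZ/2)$, and $c_2(x)\equiv\ell^2\bmod 2$ by Lemma \ref{lem:BG}(a). In particular $\beta Sq^2\ell=0$.

The first Postnikov invariant of $BSO$ is $\beta Sq^2$, and $\pi_j(BSO)=0$ for $j=5,6,7$. So $\ell=w_2(F)$ for an oriented virtual bundle $F$ of rank zero on $BG^{(7)}$. It has $c_2(F_\CC)=-p_1(F)\equiv\ell^2$. The map $p_1/2\colon BSpin\to K(\ZZ,4)$ is an $8$-equivalence, so after adding a spin class to $F$ we have $c_2(F_\CC)=c_2(x)$. The rank and the first two Chern classes of $x-F_\CC$ now vanish. It therefore lifts to the $5$-connected cover of $BU$ and equals $\iota(h)$ for some $h$.

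Assume (A2). The restriction of $h$ to $BT$ is an integral cubic polynomial which factors through $\Lambda/\Lambda'$. It is thus an integral combination of products $\chi_1\chi_2\chi_3$ of characters. If $L_j$ is the representation with weight $\chi_j$, then $\iota(\chi_1\chi_2\chi_3)=\prod(L_j-1)$. Moving these terms into $\tau$ makes $h$ torsion.

Let $\sigma$ be a Chevalley involution of $G$, acting on $T$ by inversion, so that $\sigma^*x=\bar x$. By Lemma \ref{lem:BG} it acts trivially on $H^4(BG)$ and by $-1$ on $H^3(BG)$, and hence fixes $h$. The class $F-\sigma^*F$ has $w_2=0$ and $p_1=0$. As $H^4(BG)$ is torsion free it also has $p_1/2=0$, so it is zero. Hence
\[
F_\CC+\iota(h)=\sigma^*x=\bar x=F_\CC-\iota(h).\qedhere
\]
\end{proof}

\section{Test families}\label{sec:test}

\subsection{Families made from instantons}

\begin{lemma}\label{lem:inst}
For $j\in\{1,2\}$ and $u\in H^{4-j}(X,\ZZ^r)$ there is a based family over $S^j$ with $w=p$ and $q=u\times[S^j]$. The last equation holds integrally for any class in $H^4(BG,\ZZ^r)$ which agrees with $q$ on $\pi_4(BG)$.
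\end{lemma}

\begin{proof}
Alter the classifying map of the constant family on the $4$-cells of $X\times S^j$ by a cochain with values in $\pi_4(BG)$ representing $u\times[S^j]$. It still extends over the $5$-cells because this cochain is a cocycle.
\end{proof}

\begin{proposition}\label{prop:test}
\begin{enumerate}
\item[(a)] If \textup{(A1)} fails, $\DD(\rho)$ has infinite order on some based family.
\item[(b)] If \textup{(A1)} holds and \textup{(A2)} fails, $\DD(\rho)$ has infinite order on some family, which can be taken based if $b_1(X)>0$.
\item[(c)] If some $I_i$ is odd, $\DD(\rho)$ is non-zero on some based family.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be $S^3$ or $S^2\cup_2e^3$. Pinching off a ball in $X$ gives a map $X\times Y\to X\vee(S^3\wedge Y)$. So $P$ and a pointed map $f\colon S^3\wedge Y\to BG$ define a based family. By Lemma \ref{lem:index}(b) its class is
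\[
f^*(\rho-\dim\rho)\in\widetilde K(S^3\wedge Y)=H^3(Y).
\]
If (A1) fails then $\ch_3(\rho)$ is non-zero on the $3$-connected space $B\tG$. By the rational Hurewicz theorem it is non-zero on some $f\colon S^6\to B\tG$, and (a) follows.

For (c) take $Y=S^2\cup_2e^3$, and let $\bar\eta\colon S^5\cup_2e^6\to S^4$ extend the suspended Hopf map $\eta$. We claim that $\bar\eta^*\colon\widetilde K(S^4)\to\ZZ/2$ is onto. Otherwise the generator would extend to the mapping cone $S^4\cup_\eta e^6\cup_2e^7$, where necessarily $\ch_3=0$. But every extension to $S^4\cup_\eta e^6=\Sigma^2\CC P^2$ has $\ch_3\in\frac12+\ZZ$. Now let $f$ be $\bar\eta$ followed by the $i$th generator of $\pi_4(BG)$. The class of the family is $I_i\bmod2$.

For (b) choose a central cocharacter $\lambda$ with $\kappa_i(\lambda)\ne0$. Choose also $j$, $u\in H^{4-j}(X)$ and $e\in H^2(X\times S^{3-j})$ with $\int ue\neq0$. We can always take $j=1$, with $e$ pulled back from $S^2$. If $b_1(X)>0$ we can take $j=2$ and $e\in H^1(X)\otimes H^1(S^1)$, which vanishes over $x_0$. Apply Lemma \ref{lem:inst} with $u$ in the $i$th coordinate, and twist the result through $\lambda$ by the circle bundle with class $e$. This is a family over $S^j\times S^{3-j}$, on which the integral of \eqref{eq:ch3} is $\pm\kappa_i(\lambda)\int ue\neq0$. The other terms are pulled back from $X\times S^j$ or $X\times S^{3-j}$, and vanish for reasons of dimension.
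\end{proof}

\subsection{Families on lens spaces}

The torsion class in Proposition \ref{prop:normal} will be detected by a gauge transformation of finite order acting on the spectral flow of another. The construction uses 't~Hooft's clock and shift matrices. The reduction to groups of type $A$ is borrowed from the theory of almost commuting elements \cite{BFM}.

\begin{lemma}\label{lem:data}
Let $n\ge2$ be a power of $2$, let $\zeta=e^{2\pi i/n}$, and let $a,b\in\tG$ be central with $a^n=b^n=1$. There are elements $g,s,c\in\tG$ with $g$ of finite order, a compact simply connected group $H$, and homomorphisms $\nu\colon U(1)\to H$ and $\phi\colon H\to\tG$, such that $\phi(H)$ commutes with $g$ and $s$ and
\[
sgs^{-1}=ag,\qquad s^n=a^{n/2},\qquad cg=gc,\qquad b\,scs^{-1}=c\,\phi\nu(\zeta).
\]
\end{lemma}

\begin{proof}
We treat one simple factor at a time, always taking trivial data in a factor where $a=b=1$. First let the factor be special unitary. Let the scalar $a$ have order $l$, write $b=\zeta^t$, and write the defining representation as $\CC^l\otimes\CC^{l'}$. With $\gamma=e^{\pi i(l-1)/l}$ and $j\in\ZZ/l$ put
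\[
g(e_j\otimes v)=\gamma a^{-j}e_j\otimes v,\qquad s(e_j\otimes v)=\gamma e_{j+1}\otimes v.
\]
These have determinant one and satisfy the first relation. Both sides of the second are $-1$ if $l=n$, and $1$ otherwise. Let $H=SU(l')$ act on $\CC^{l'}$, and put
\[
\nu(z)=\diag(z^{t(1-l')},z^t,\dots,z^t).
\]
The matrix $R=b\nu(\zeta)^{-1}=\diag(b^{l'},1,\dots,1)$ satisfies $R^l=1$. The last two relations hold for $c(e_j\otimes v)=c_0\,e_j\otimes R^jv$, where the scalar $c_0$ makes the determinant one.

For the other simple groups it suffices to obtain $a$ and $b$ from central elements of order dividing $n$, under a homomorphism from a product of special unitary groups. For $Sp(k)$, $Spin(2k+1)$ and $E_7$ the centre is the image of the centre of $SU(2)$: use the diagonal $Sp(1)$, the subgroup $Spin(3)$ and the principal $SU(2)$ respectively. For $Spin(4k)$ use $Spin(4)^k$, whose centre has exponent two and has image containing the centre of $Spin(4k)$. For $Spin(4k+2)$ use $Spin(4)^{k-1}\times Spin(6)$. There the product of the volume elements has order four and maps to a generator of the centre. The remaining exceptional groups have centres of odd order.
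\end{proof}

Write the $2$-primary part of $\pi'$ as a direct sum of cyclic groups, with generators $a_1,a_2,\dots$ of orders $2\le n_1\le n_2\le\cdots$. Choose homomorphisms $v_j\colon\pi\to\frac1{n_j}\ZZ/\ZZ$ with $v_j(a_k)=\delta_{jk}/n_j$. We regard them as classes in $H^2(BG,\QQ/\ZZ)$. The classes $y_j=\beta v_j$ generate the $2$-primary part of $H^3(BG)$.

For $j<k$ apply Lemma \ref{lem:data} with $n=n_j$, $a=a_j$ and $b=a_k^{n_k/n}$. The element $g$ commutes with the circle $\phi\nu$, so after a conjugation both lie over $T$. Write $g=\exp\xi$ with $\xi\in\ft'$, and write $\nu\in\Lambda_0$ for the circle. With $\{\cdot\}$ denoting the fractional part, define
\begin{equation}\label{eq:eps}
\varepsilon_{jk}(\rho)=\frac1{n_j}\sum_\mu\{\mu(\xi)\}\,\mu(\nu)^2.
\end{equation}

Let $N$ be the order of $g$. It is a multiple of $n$, since $sgs^{-1}=ag$. Put $Y_N=S^1\cup_Ne^2$ and $Y=Y_N\times S^1$, so that $H^3(Y)\simeq\frac1N\ZZ/\ZZ$. Let $L=S^3/\langle\zeta\rangle$, with any spin structure.

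\begin{proposition}\label{prop:lens}
There is a based family on $L\times Y$, with structure group $G'$, on which $\DD(\rho)=\pm\frac12\varepsilon_{jk}(\rho)\bmod\ZZ$ for every $\rho$. On this family $\int_Ly_jy_k$ has order $n$, and $y_l=0$ for $l\ne j,k$.
\end{proposition}

\begin{proof}
As $H$ is simply connected, the $H$-bundle on $S^2$ induced by $\nu$ from the Hopf bundle is trivial. So there is $f_0\colon S^3\to H$ with $f_0(zx)=\nu(z)f_0(x)$ for $z\in U(1)$. The map $f=c\,\phi(f_0)$ commutes with $g$ and satisfies $f(\zeta x)=b\,sf(x)s^{-1}$. Consider the following automorphisms of the trivial bundle $S^3\times\tG$:
\[
S(x,y)=(\zeta x,sy),\qquad Q(x,y)=(x,gy),\qquad R(x,y)=(x,f(x)y).
\]
They satisfy
\begin{equation}\label{eq:rel}
S^n=a^{n/2},\quad Q^N=1,\quad SQ=aQS,\quad RS=bSR,\quad QR=RQ.
\end{equation}
Hence they define an action of $\Delta=\ZZ/n\times\ZZ/N\times\ZZ=\pi_1(L\times Y)$ on $S^3\times G'$. Pull this bundle back to the universal cover of $L\times Y$ and divide by $\Delta$ to obtain the family. Over $\{x_0\}\times Y$ it lifts to $\tG$, by \eqref{eq:rel}, and so is trivial there.

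The class $w$ is the obstruction to lifting the whole family to $\tG$. It is pulled back from the class of the central extension of $\Delta$ described by \eqref{eq:rel}. Let $e\in H^1(L,\ZZ/n)$, $u\in H^1(Y_N,\ZZ/n)$ and $t\in H^1(S^1)$ be the standard generators. Then
\[
v_j=\pm\tfrac1neu+(\text{a class from }L),\qquad v_k=\pm\tfrac1net,
\]
and the other $v_l$ vanish. Therefore
\[
y_jy_k=\pm\beta(v_jy_k)=\pm\beta\bigl(\tfrac1n\,e\,\beta(e)\,ut\bigr).
\]
Here $e\beta(e)$ generates $H^3(L,\ZZ/n)$ and $\beta(u/n)\in H^2(Y_N)$ has order $n$. This proves the last sentence of the proposition.

To compute $\DD(\rho)$ we may assume that $\rho$ is a genuine representation. For $0\le l<N$ let $V_l$ be the eigenspace of $\rho(g)$ with eigenvalue $e^{2\pi il/N}$. It is preserved by $s$ and $f(x)$, so it defines a bundle on $L\times S^1$. The bundle associated with the family is $\bigoplus V_l\boxtimes\mathcal O^{l}$, where $\mathcal O$ is a flat line bundle whose Chern class generates $H^2(Y_N)$. The index of $V_l$ in $K^{-1}(S^1)=\ZZ$ is $d_l=\int_{L\times S^1}\ch_2(V_l)$. Since the push-forward is linear over $K(Y_N)$, we get
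\[
\DD(\rho)=\pm\sum_l\frac lN\,d_l\bmod\ZZ.
\]
Passing to the cover $S^3\times S^1$ shows that $nd_l$ is the class of $f_0$ in $\pi_3(U(V_l))$, up to a sign independent of $l$. To find this class, consider the bundle on $\CC P^2$ with fibre $V_l$ induced by $\nu$ from the Hopf bundle. The map $f_0$ trivialises it on $\CC P^1$, and is a clutching function for the resulting bundle on $\CC P^2/\CC P^1=S^4$. Evaluating $\ch_2$ gives $nd_l=\pm\frac12\sum\mu(\nu)^2$, summed over the weights of $V_l$. These are the weights with $\{\mu(\xi)\}=l/N$, and the formula follows.
\end{proof}

\section{The FMS class of a three-manifold}\label{sec:main}

\subsection{The formula}

Suppose that (A1) and (A2) hold and that $I_i$ is odd. By \eqref{eq:refl}, for each long root $\alpha$ of $G_i$ and each $\lambda\in\Lambda$,
\[
\alpha(\lambda)\equiv\sum\mu(\lambda)\mu(\alpha^\vee)\equiv C(\lambda,\lambda,\alpha^\vee)=0\pmod2.
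\]
A long root is even on all coroots only for $G_i=Sp(n)$ with $n\ge1$. The weights of the defining representation are then the halves of the long roots, so they are integral on $\Lambda$. Hence this representation extends to a representation $V_i$ of $G$, trivial on the other factors and on the connected centre. We put $\omega_i=\DD(V_i)$. As $2V_i=V_i\oplus\overline V_i$ is a complexification, $2\omega_i=0$ by Lemma \ref{lem:index}(d).

The proof below shows that under (A1) and (A2) each $\varepsilon_{jk}(\rho)$ is an integer, whose parity does not depend on the choices in Lemma \ref{lem:data}. We then define
\[
\theta(\rho)=\sum_{j<k}\varepsilon_{jk}(\rho)\,\frac{n_j}2\,y_jy_k\in H^6(BG).
\]
The sum is empty unless $\pi_1(G)$ contains $\ZZ/2\times\ZZ/2$.

\begin{theorem}\label{thm:main}
Let $X$ be a closed connected spin three-manifold, $G$ a compact connected Lie group, $P\to X$ a principal $G$-bundle and $\rho$ a virtual representation. Let $\DD(\rho)$ be the common class of the FMS gerbe and the lifting gerbe.
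\begin{enumerate}
\item For the full gauge group, $\DD(\rho)$ has finite order if and only if \textup{(A1)--(A4)} hold. For the based group the condition is \textup{(A1)--(A3)} if $b_1(X)>0$, and \textup{(A1)} if $b_1(X)=0$.
\item Suppose that $\DD(\rho)$ has finite order and that \textup{(A2)} holds, the latter being automatic for the full group or when $b_1(X)>0$. Then
\[
\DD(\rho)=\sum_{I_i\ \mathrm{odd}}\omega_i+\int_X\theta(\rho)\qquad\text{and}\qquad2\DD(\rho)=0.
\]
The class vanishes if and only if all $I_i$ are even and $\int_X\theta(\rho)=0$.
\item Suppose that $\cG$ is based, $b_1(X)=0$, $\pi_1(G)$ is torsion free and \textup{(A1)} holds. If $NI_i$ is even then $N\kappa_i$ is a character of $G$. The order of $\DD(\rho)$ is the least $N\ge1$ such that, for all $i$, $NI_i$ is even and $(N\kappa_i)(p)=0$ in $H^2(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B_Z$ be the component of $P/G'$ in the space of free, respectively based, maps $X\to BZ$. It is the product of a torus with fundamental group $H^1(X,\Lambda/\Lambda')$ and, in the free case, a copy of $BZ$. Its cohomology is therefore torsion free. The map $B\cG\to B_Z$ is injective in real cohomology. Indeed, twisting $P$ by bundles for the connected centre of $G$ gives a map into $B\cG$ whose composite to $B_Z$ is a rational equivalence, the connected centre being isogenous to $Z$.

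(1) Proposition \ref{prop:test} shows that (A1) is necessary, and that (A2) is necessary unless $\cG$ is based and $b_1(X)=0$. In that exceptional case $B_Z$ is contractible and $H^2(X)$ is finite. So the real Chern classes of all characters vanish on $X\times B\cG$, and (A1) suffices by \eqref{eq:ch3}.

Now assume (A1) and (A2). The real Chern class of the universal $Z$-bundle on $X\times B_Z$ is $p+\mathbf a+\mathbf x$, with components of types $(2,0)$, $(1,1)$ and $(0,2)$. In the based case $\mathbf x=0$. By \eqref{eq:ch3} the real image of $\DD(\rho)$ is the pullback of
\[
\tfrac16\int_XC(\mathbf a,\mathbf a,\mathbf a)+\int_XC(p,\mathbf a,\mathbf x).
\]
The terms lie in different K\"unneth summands of $H^3(B_Z,\RR)$. The first vanishes exactly under (A3), and for the full group the second vanishes exactly under (A4).

(2) Assume for the moment only (A1) and (A2). The virtual representation $\rho'=\rho-\sum_{I_i\text{ odd}}V_i$ has the same cubic form as $\rho$, and its Dynkin indices are even. When $I_i$ is odd the elements of $\pi'$ act trivially in $V_i$, so their components in $G_i$ are trivial. Hence $\varepsilon_{jk}(\rho')=\varepsilon_{jk}(\rho)$.

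By Proposition \ref{prop:normal} we have $\rho'=\tau+F_\CC+\iota(h)$ with $2\iota(h)=0$. Thus $2h$ is a square and $4h=0$. By Lemma \ref{lem:BG}(b), and because $\iota$ kills squares, we may take
\[
h=\sum_{j<k}t_{jk}\,y_jy_k,\qquad t_{jk}\in\ZZ/n_j.
\]
Lemma \ref{lem:index} gives, on every family over every three-manifold,
\begin{equation}\label{eq:step}
\DD(\rho')=\DD(\tau)+\int_Xh,\qquad2\int_Xh=0.
\end{equation}
Apply this to the family of Proposition \ref{prop:lens}, on which $\tau$ is trivial. We find that $\frac12\varepsilon_{jk}(\rho)\in\QQ/\ZZ$ is $t_{jk}$ times an element of order $n_j$, and is killed by $2$. So $\varepsilon_{jk}(\rho)$ is an integer and $t_{jk}=\varepsilon_{jk}(\rho)n_j/2$. That is, $h=\theta(\rho)$.

The class $\DD(\tau)$ is pulled back from $B_Z$. If $\DD(\rho)$ has finite order then so has $\DD(\tau)$, and the first paragraph shows that $\DD(\tau)=0$. The formula and the bound on the order now follow from \eqref{eq:step}. The vanishing criterion follows from the formula and Proposition \ref{prop:test}(c).

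(3) Replacing $\rho$ by $N\rho$, we need only decide when $\DD(\rho)=0$. By Proposition \ref{prop:test}(c) we may assume that all $I_i$ are even. Then $2\kappa_i(\lambda)\equiv\sum\mu(\lambda)\mu(\alpha_i^\vee)\equiv0\pmod 2$ by \eqref{eq:refl}, so $\kappa_i$ is a character.

The spectral sequence of $B\tG\to BG\to BZ$ has no terms of total degree five. So there are classes $\tilde q_i\in H^4(BG)$ restricting to $q_i$ on $B\tG$. Take $h$ from Proposition \ref{prop:normal}. By Lemma \ref{lem:BG}(b) the group $H^6(BG)$ is torsion free. By \eqref{eq:ch3} it follows that $h-\sum\kappa_i\tilde q_i$ is an integral cubic polynomial in characters. Since $B_Z$ is contractible, $\DD(\tau)=0$ and the Chern classes of characters are pulled back from $X$. Hence
\begin{equation}\label{eq:mixed}
\DD(\rho)=\sum_i\int_X\kappa_i(p)\,\tilde q_i.
\end{equation}
This vanishes if all $\kappa_i(p)$ do.

Suppose that $\kappa_i(p)\ne0$, and choose $u\in H^2(X)$ having non-zero linking number with it. Take the family over $S^2$ from Lemma \ref{lem:inst}, with $u$ in the $i$th coordinate. The group $\pi_2(B\cG)$ is built from subquotients of $H^2(X,\ZZ^r)$ and $H^3(X,\pi_5BG)$, so it is finite. The family therefore extends over $Y=S^2\cup_le^3$ for some $l\ge1$. Reducing $\tilde q_j$ modulo $l$ and integrating over the $3$-cell gives a class $u_j\in H^1(X,\ZZ/l)\subset H^1(X,\QQ/\ZZ)$. The cocycle condition for $\tilde q_j$ says that $\beta u_j=\pm\delta_{ij}u$. Here $\beta$ is injective, as $b_1(X)=0$. So \eqref{eq:mixed} takes the value $\pm\int_X\kappa_i(p)u_i$ in $H^3(Y)=\ZZ/l$. This is the chosen linking number, and it is non-zero.
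\end{proof}

\begin{corollary}\label{cor:all}
For either choice of gauge group, \eqref{eq:ext} splits for all three-manifolds $X$ and all $P$ if and only if $C=0$ and all $I_i$ and $\varepsilon_{jk}(\rho)$ are even. If $G$ is simple or simply connected then, for any one pair $(X,P)$, it splits if and only if $C=0$ and all $I_i$ are even.
\end{corollary}

\begin{proof}
On the three-torus (A1)--(A3) force $C=0$. The first statement now follows from Theorem \ref{thm:main} and Propositions \ref{prop:split} and \ref{prop:lens}. In the second $\fz=0$, and $\pi$ is cyclic unless $G=PSO(4k)$. All representations of that group are real, so Lemma \ref{lem:index}(d) applies to it.
\end{proof}

\subsection{Vanishing of the last term}

It remains to decide when $\int_X\theta(\rho)=0$ for a given $X$ and $P$. This can be read off from the cohomology of $X\times T^2$, where $T^2$ is the two-torus.

The polarisation of $q$ is integral on $\Lambda\times\Lambda_0$, so $q$ descends to a quadratic function $\pi\to(\QQ/\ZZ)^r$. It defines a Pontryagin square $\fP\colon H^2(\,\cdot\,,\pi)\to H^4(\,\cdot\,,(\QQ/\ZZ)^r)$. By Lemma \ref{lem:BG}(a), every $G$-bundle has $q\equiv\fP(w)$ modulo $\ZZ^r$. We also have $\theta(\rho)=\beta\vartheta$, where
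\[
\vartheta(w)=\sum_{j<k}\varepsilon_{jk}(\rho)\,\frac{n_j}2\,v_j(w)\,\beta v_k(w)\in H^5(\,\cdot\,,\QQ/\ZZ)
\]
is killed by $2$. Let $t_1,t_2$ be a basis of $H^1(T^2)$. Call a class
\[
w=p+at_1+bt_2+zt_1t_2\in H^2(X\times T^2,\pi),\qquad a,b\in H^1(X,\pi),\quad z\in\pi,
\]
\emph{admissible} if $a$ has finite order and $\fP(p+at_1)=0$. In the based case we also require $z=0$.

\begin{proposition}\label{prop:finite}
We have $\int_X\theta(\rho)\ne0$ if and only if $(0,0,\frac12)$ lies in the subgroup generated by the elements
\[
\Bigl(\int_{T^2}\fP(w),\ z,\ \int_{X\times T^2}\vartheta(w)\Bigr)\in H^2(X,(\QQ/\ZZ)^r)\oplus(\pi\otimes\QQ)\oplus\QQ/\ZZ
\]
with $w$ admissible. In particular $\int_X\theta(\rho)=0$ if $H_1(X)$ has no $2$-torsion.
\end{proposition}

\begin{proof}
Put $B=B\cG$. The class $\int_X\theta(\rho)$ is the Bockstein of $\int_X\vartheta\in\Hom(H_2(B),\QQ/\ZZ)$. So it vanishes if and only if $\int_X\vartheta$ vanishes on the torsion of $H_2(B)$.

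Obstruction theory gives an exact sequence $\ZZ^r\to\pi_1(B)\to H^1(X,\pi)\to0$, whose first map is the construction of Lemma \ref{lem:inst}. The second map and $\int_{X\times S^1}q$ together embed $\pi_1(B)$ in $H^1(X,\pi)\oplus\QQ^r$. The image consists of the pairs $(a,x)$ with $x\equiv\int\fP(p+at_1)$. Thus $\pi_1(B)$ is abelian, and its torsion elements correspond to the classes $a$ allowed above.

The quotient of $H_2(B)$ by the spherical classes is $\bigwedge^2\pi_1(B)$. The torsion of this group is generated by the elements $\gamma\wedge\gamma'$ with $\gamma$ of finite order. Let $\mathcal T\subset H_2(B)$ be generated by the maps $T^2\to B$ whose first loop has finite order. Then $\mathcal T$ contains the spherical classes and the torsion, and each of its elements has a spherical multiple. The classes $w$ of these tori are precisely the admissible ones. To realise every $z$ in the full case, reduce $P$ to $T$ and twist by $T$-bundles on $S^2$. Such a reduction exists because $p$ classifies $P$ and $H^2(X,\Lambda)\to H^2(X,\pi)$ is onto, by Poincar\'e duality.

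Consider the homomorphism $(\int q,z)\colon H_2(B)\to H^2(X,\QQ^r)\oplus(\pi\otimes\QQ)$. The group $\pi_2(B)$ is built from subquotients of $H^0(X,\pi)$, $H^2(X,\ZZ^r)$ and $H^3(X,\pi_5BG)$, so the homomorphism has finite kernel on $\pi_2(B)$. Its kernel on $\mathcal T$ is therefore exactly the torsion of $H_2(B)$. The spheres of Lemma \ref{lem:inst} have $z=0$ and $\vartheta=0$, and realise all integral values of $\int q$. Hence an element of $\mathcal T$ on which $\int\fP$ and $z$ vanish can be corrected to a torsion class without changing $\int\vartheta$. This proves the criterion.

If $H_1(X)$ has no $2$-torsion then neither has $H^3(X\times T^2)$, so every $\beta v_k(w)$ vanishes.
\end{proof}

\begin{example}\label{ex:tri}
Let $G$ be the quotient of $SU(2)^3$ by the subgroup generated by $a_1=(-1,-1,1)$ and $a_2=(1,-1,-1)$, and let $\rho=\CC^2\otimes\CC^2\otimes\CC^2$. Then $C=0$ and each $I_i=4$, so there is neither a local nor a Witten anomaly. In Lemma \ref{lem:data} the element $g$ is $\diag(i,-i)$ in the first two factors and $1$ in the third, and $\nu$ is a coroot of the third. Four weights have $\{\mu(\xi)\}=\frac12$, the others have $\{\mu(\xi)\}=0$, and all have $\mu(\nu)^2=1$. So $\varepsilon_{12}(\rho)=1$.

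On $\RR P^3$ the class therefore has order two for the bundle of Proposition \ref{prop:lens}. That bundle is non-trivial, since $s^2=a_1$, and by symmetry the same holds for all three non-trivial bundles. For the trivial bundle, a gauge transformation with $a\ne0$ has a component $\RR P^3\to SO(3)$ of odd degree, and hence a non-integral instanton number. So admissible classes have $a=0$ and are multiples of $t_2$. They have $\vartheta(w)=0$, and the extension splits.
\end{example}

\begin{example}
Let $\rho$ be the defining representation of $U(2)$ and let $b_1(X)=0$. Then $I_1=1$ and $2\kappa_1$ is the determinant. For the based gauge group the order of $\DD(\rho)$ is twice the order of $c_1(P)$. Taking $2\rho$ on lens spaces gives every finite order. For the full gauge group all these classes have infinite order.
\end{example}

\section{Higher dimensions}\label{sec:high}

\subsection{Unitary and symplectic groups}

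We return to an arbitrary odd dimension $d=2m-3$, and let $\cG$ be the full gauge group.

\begin{theorem}\label{thm:high}
Let $G$ be a product of groups $U(n)$, $SU(n)$ and $Sp(n)$, and let $\rho$ be a virtual representation. Then $\DD(\rho)$ has finite order for all $X$ of dimension $d$ and all $P$ if and only if
\begin{equation}\label{eq:high}
\sum\mu^j=0\quad\text{whenever }2\le j\le m\text{ and }j\equiv m\pmod 2.
\end{equation}
In that case $\DD(\rho)=0$ if $d\equiv1\pmod4$, and $2\DD(\rho)=0$ if $d\equiv3\pmod4$. Order two occurs in every dimension $d\equiv3\pmod4$.
\end{theorem}

\begin{proof}
Suppose that $\sum\mu(\lambda)^j\ne0$ for such a $j$ and some $\lambda\in\Lambda$. Let $X$ be the product of $(m-j)/2$ K3 surfaces and the torus $T^{2j-3}$, and let $Y=T^3$. Induce a family through $\lambda$ from a circle bundle on $T^{2j}$ with $c_1^j\ne0$. Its real class is non-zero by Lemma \ref{lem:index}(a). So \eqref{eq:high} is necessary.

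Let $J_j\subset R(G)$ be the ideal on which $\ch_0,\dots,\ch_{j-1}$ vanish. As $BG$ has only even cells, the Chern character is injective on the $K$-theory of its skeleta. Hence $\DD$ vanishes on $J_{m+1}$. Assume \eqref{eq:high}, and subtract a trivial representation so that $\rho$ has rank zero.

Let $m$ be odd and put $x=\rho-\bar\rho$. Then $\DD(x)=2\DD(\rho)$ by Lemma \ref{lem:index}(c), and $\ch_j(x)=0$ for all $j\le m$ except possibly $j=1$. If $\ch_1(x)=0$ we are done. Otherwise $\ch_1(x)$ is a multiple of a primitive character $\chi$, and we choose a cocharacter $\lambda$ with $\chi(\lambda)=1$. Then $x\equiv\chi^*\lambda^*x$ modulo $J_{m+1}$. So $\DD(x)$ is pulled back from the class $\DD(\lambda^*x)$ on a component of $\Map(X,BU(1))$. That space has torsion free cohomology, and the class has real image zero by Lemma \ref{lem:index}(a). Hence $2\DD(\rho)=0$.

Let $m$ be even, so that $\rho+\bar\rho\in J_{m+1}$. We use three facts.
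\begin{enumerate}
\item[(i)] The map $\ch_j$ identifies $J_j/J_{j+1}$ with $H^{2j}(BG)$, the group of integral Weyl invariant polynomials of degree $j$. The polynomial generators are realised by the elementary symmetric functions in the $z_i-1$ for a unitary factor, and in the $z_i+z_i^{-1}-2$ for a symplectic factor.
\item[(ii)] For $x\in J_j$ the class $2\ch_{j+1}(x)$ is integral and reduces to $Sq^2\ch_j(x)$ modulo $2$. This may be checked on $T$, where it is immediate for products of $j$ or more factors $L-1$ with $L$ one-dimensional.
\item[(iii)] The homology of $Sq^2$ on $H^*(BG,\ZZ/2)$ lies in degrees divisible by four. For $Sp(n)$ this is clear. For $U(n)$ and $SU(n)$ the complex is that of $Sq^1$ on $BO(n)$ and $BSO(n)$ with degrees doubled. The homology of the latter is generated by the reductions of the Pontryagin classes and, for $BSO(n)$ with $n$ even, of the Euler class. Products follow by the K\"unneth formula.
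\end{enumerate}
Subtracting an element $\tau-\bar\tau$ from $\rho$ changes neither $\rho+\bar\rho$ nor, by Lemma \ref{lem:index}(c), the class $\DD(\rho)$. Suppose that $\rho\in J_j$ with $1\le j\le m$. If $j$ is even then $\ch_j(\rho)=0$ already. If $j$ is odd then $\ch_{j+1}(\rho)=0$, so $Sq^2\ch_j(\rho)=0$ by (ii). By (i)--(iii) there is $\tau\in J_{j-1}$ with $\ch_j(\rho)\equiv2\ch_j(\tau)\bmod 2$. Adding an element of $J_j$ to $\tau$ turns this into an equality. As $j-1$ is even, we then have $\rho-(\tau-\bar\tau)\in J_{j+1}$. By induction we reach $J_{m+1}$, so $\DD(\rho)=0$.

Finally let $d=4k+3$. Take $G=Sp(1)^{k+1}$ and let $\rho$ be the tensor product of the defining representations. It is self-dual, so \eqref{eq:high} holds. On $X=S^3\times(S^4)^k$ use the family of Proposition \ref{prop:test}(c) for the first factor, and a basic instanton on one four-sphere for each of the others. Each instanton has index $\pm1$, so multiplicativity of the index gives $\DD(\rho)\ne0$.
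\end{proof}

Some restriction on $G$ is needed here. In Example \ref{ex:tri}, subtract the adjoint representation from $\rho+1$. The result $x$ has $\ch_j(x)=0$ for $j\le3$, and $\DD(x)=\DD(\rho)$ by Lemma \ref{lem:index}(d). For $G\times U(1)^k$ consider $x\otimes\prod(L_i-1)$ on $\RR P^3\times(S^2)^k$, with $L_i$ of degree one on the $i$th sphere. Its class is non-zero, although $\ch_j=0$ for all $j\le m=k+3$. This gives such an example in every odd dimension $d\ge3$.

\subsection{Conclusion}

In dimension three, Theorem \ref{thm:main} and Proposition \ref{prop:finite} settle the splitting problem for the full gauge group of every compact connected $G$. For the based group one case is left: $b_1(X)=0$, (A1) holds, (A2) fails and $\pi_1(G)$ has torsion. There we have proved only that the class has finite order. This case does not arise for semisimple $G$.

In higher dimensions Theorem \ref{thm:high} concerns all manifolds at once, and we have not computed the class on a fixed one. It would also be interesting to characterise, for $d=7,11,\dots$, the representations satisfying \eqref{eq:high} for which order two occurs.

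\end{document}
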